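# Weierstrass Weight of Curve Singularities with Any Number of Branches, in Any Characteristic

Claude

*Autonomous unpublished manuscript*

Let $X$ be an integral projective curve of arithmetic genus $g$ over an algebraically closed field $k$ of characteristic $p\ge 0$. For Gorenstein curves, Weierstrass weights were introduced by Widland and Lax [17] when $p=0$, and by Garcia and Lax [6] in general. The main result of [6], Theorem (4.17), computes the weight of a singular point under three hypotheses: the point has two branches, the curve is Gorenstein, and $p=0$. The answer is a local term plus global corrections, and the resulting count of smooth Weierstrass points assumes that these corrections vanish. Gatto [7] (see also [8, §4]) expressed the weight of any Gorenstein point through ramification on the normalization. Non-Gorenstein curves were considered by Stöhr [15] and by Ballico and Gatto [2], and nonclassical Gorenstein curves in [5] and [1]. Here we allow arbitrary singularities and arbitrary characteristic.

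In the first section, we attach local invariants to each branch and prove a lower bound for the weight that holds on every curve, in every characteristic.

In the second section, we suppose that $p=0$ or $p>2g-2$ and prove, for every singularity, the formula
$$W_X(P)=\delta g(g+1)-\sum_{i=1}^r(gd_i+\rho_i)+\sum_{i=1}^r W_{Y_i}(Q_i).$$
Here $r$ is the number of branches, $d_i$ and $\rho_i$ are local invariants, and $Y_i$ is obtained from $X$ by detaching and normalizing the $i$-th branch. The argument is elementary. We also find the largest weight that a Gorenstein singularity with $r$ branches can have.

In the third section, we turn to the general curve with prescribed geometric genus and prescribed analytic singularities. We compute its order sequence when $p>0$. When $p=0$, we show that its smooth Weierstrass points all have weight one, as Lax [11] proved for rational nodal curves. The first order variation used here is an algebraic form of the method of Rauch [13] and Lax [10] for smooth curves; the regluing construction is that of [3].

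The final section contains the main theorem. It gives the exact weight of every singularity on the general curve, in every characteristic, as a minimum of orders of local Wronskians subject to conditions imposed by the Cartier operator. For $p=0$ it shows that the global corrections vanish on the general curve. Examples show that for $p>0$ the semigroup of values does not determine the answer, and that the Cartier conditions cannot be omitted. For special curves in small characteristic we obtain only lower bounds.

**1.** Let $C$ be the normalization of $X$, and let $\gamma$ be its genus. Fix $P\in X$, let $Q_1,\dots,Q_r\in C$ lie over $P$, and choose a formal parameter $t_i$ at each $Q_i$. Let $\mathcal O=\mathcal O_P$ be the completed local ring, and put
$$\tilde{\mathcal O}=\prod_i k[[t_i]],\qquad \delta=\delta_P=\dim\tilde{\mathcal O}/\mathcal O,\qquad \Omega=\Omega_P=\bigoplus_i k[[t_i]]\,dt_i .$$
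For $f\in\prod k((t_i))$ and $\eta\in\bigoplus k((t_i))\,dt_i$, write $\langle f,\eta\rangle=\sum_i\operatorname{Res}_{Q_i}f\eta$. Let $\omega=\omega_P$ be the annihilator of $\mathcal O$ under this pairing.

We use the following facts from [14, Ch. IV]. The spaces $\omega/\Omega$ and $\tilde{\mathcal O}/\mathcal O$ are dual. If $\prod t_i^{c_i}k[[t_i]]$ is the conductor, then $c_i$ is the largest pole order at $Q_i$ of an element of $\omega$. We have $\sum c_i\le2\delta$, with equality exactly when $P$ is Gorenstein, that is, when $\omega$ is free over $\mathcal O$. The space $V=H^0(X,\omega_X)$ has dimension $g$ and consists of the rational differentials whose expansions lie in $\omega_P$ for all $P$. There is an exact sequence
$$0\to H^0(C,\Omega^1_C)\to V\to\bigoplus_P\omega_P/\Omega_P\to0. \tag{1}$$

If the $i$-th component of $\eta$ is $y\,dt_i$, put $j_e\eta=D^{(e)}y$, the $e$-th Hasse derivative with respect to $t_i$. For a sequence $\epsilon=(\epsilon_0<\dots<\epsilon_{n-1})$, put
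$$\operatorname{Wr}_i^\epsilon(\eta_1,\dots,\eta_n)=\det(j_{\epsilon_a}\eta_b)\in k((t_i)).$$
We omit $\epsilon$ when it is $(0,1,\dots,n-1)$. If $\eta_b$ has order $a_b$ at $Q_i$, then
$$\operatorname{ord}\operatorname{Wr}_i(\eta_1,\dots,\eta_n)\ \ge\ \sum_b a_b-\binom n2, \tag{2}$$
with equality exactly when the integer $\prod_{b<b'}(a_{b'}-a_b)/(b'-b)$ is nonzero in $k$.

The *order sequence* of $X$ is the lexicographically first $\epsilon$ for which the Wronskian $\operatorname{Wr}^\epsilon(V)$ of a basis of $V$ is nonzero. The curve is *classical* if $\epsilon=(0,\dots,g-1)$. Put $N=\sum\epsilon_a$. By [16, §1], the $\epsilon_a$ are the orders of $V$ at a general point, and $\operatorname{Wr}^\epsilon(V)(dt)^{N+g}$ is a rational $(N+g)$-fold differential on $C$, independent of the parameter $t$. Moreover, multiplying the basis by a function $h$ multiplies this Wronskian by $h^g$.

**(1.1) Definition.** The *Weierstrass weight* of $P$ is
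$$W_X(P)=2\delta(N+g)+\sum_{i=1}^r\operatorname{ord}\operatorname{Wr}_i^\epsilon(V).$$
If $g=0$, we put $W_X(P)=0$.

Taking for $h$ a generator of the conductor shows that $W_X(P)\ge2\delta N\ge0$. It also shows that, on a Gorenstein curve, this is the weight of [6, Proposition (1.6)]. Since $g=\gamma+\sum\delta_P$, the weights of all points add up to $(2g-2)(N+g)$.

**(1.2) Definitions.** Regard $k[[t_i]]$ as an ideal of $\tilde{\mathcal O}$. Let $T_i$ be the set of orders of the nonzero elements of $\mathcal O\cap k[[t_i]]$, that is, of the functions that vanish on all the other branches. Let $l_1<\dots<l_{d_i}$ be the nonnegative integers not in $T_i$. Put
$$\rho_i=\sum_{j=1}^{d_i}(l_j-j+1),\qquad \kappa_i(n)=\min_{\eta_1,\dots,\eta_n\in\omega}\operatorname{ord}\operatorname{Wr}_i(\eta_1,\dots,\eta_n),$$
with $\kappa_i(0)=0$. Let $H_i\,dt_i$ be the projection of $\omega$ to $k((t_i))\,dt_i$.

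**(1.3) Lemma.** *The orders of the nonzero elements of $H_i$ are the nonnegative integers together with $-1-l_1,\dots,-1-l_{d_i}$.*

**Proof.** Clearly $H_i\supset k[[t_i]]$. The space $H_i/k[[t_i]]$ of polar parts is dual to the subspace $k[[t_i]]/(\mathcal O\cap k[[t_i]])$ of $\tilde{\mathcal O}/\mathcal O$, so it has dimension $d_i$. An order $-1-l$ with $l\in T_i$ cannot occur, because it would give a nonzero residue. ∎

**(1.4) Proposition.**

*1) For every curve $X$, in every characteristic,*
$$W_X(P)\ge\delta g(g+1)+\sum_i\kappa_i(g).$$

*2) If $p=0$ and $n\ge d_i$, then $\kappa_i(n)=-nd_i-\rho_i$.*

*3) Suppose $p>0$, and let $q$ be a power of $p$ with $t_i^qH_i\subset H_i$, for instance any such power with $q\ge c_i$. Then $\kappa_i(n+q)=\kappa_i(n)-qd_i$ for all $n\ge0$.*

**Proof.** We drop the index $i$. Put $R=k[[t]]$ and
$$L=k[[z,t]]+\sum_{y\in H}R\,y(z)\ \subset\ z^{-c}k[[z,t]].$$
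For $F\in L$ put $j_eF=(D_z^{(e)}F)(t,t)$, and let $L_e$ be the common kernel of $j_0,\dots,j_{e-1}$. Then
$$(z-t)^e\in L_e\subset(z-t)^ez^{-c}k[[z,t]].$$
Hence $j_e(L_e)=t^{\beta_e}R$ with $-c\le\beta_e\le0$.

The image of $L$ under $(j_0,\dots,j_{n-1})$ is the $R$-lattice spanned by the image of $H$. So the determinant of a basis of this lattice has order $\kappa(n)$. A triangular basis gives $\kappa(n)=\beta_0+\dots+\beta_{n-1}$.

1) Filter $V\otimes_kR\subset L$ by its intersections with the $L_e$. These submodules are saturated, and the rank drops exactly at the indices $\epsilon_a$. Thus $V\otimes R$ has a basis $F_0,\dots,F_{g-1}$ with $F_a\in L_{\epsilon_a}$. Therefore
$$\operatorname{ord}\operatorname{Wr}^\epsilon(V)\ge\sum_a\beta_{\epsilon_a}\ge\sum_a\bigl(\beta_a-c(\epsilon_a-a)\bigr)=\kappa(g)-c\left(N-\binom g2\right).$$
Now sum over the branches and use $\sum c_i\le2\delta$.

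2) Every $n$-dimensional subspace of $H$ has a basis with distinct orders, and then equality holds in (2). So the minimum is attained by the $n$ smallest orders in Lemma (1.3). It equals
$$-\sum_{j=1}^d(l_j+1)+\binom{n-d}2-\binom n2=-nd-\rho. \tag{3}$$

3) The space $H$ is a free $k[[t^q]]$-module of rank $q$. Let $y_1,\dots,y_q$ be a basis. Then $y_1(z),\dots,y_q(z)$ is a basis of $L$ over $k[[z^q,t]]$.

For $e<q$ the operator $D^{(e)}$ is $k((t^q))$-linear, and $1,t,\dots,t^{q-1}$ have Wronskian $1$. Since $H/k[[t]]$ has length $d$, the Wronskian of the $y_b$ has order $-qd$. It follows that $\kappa(q)=-qd$ and that $L_q=(z^q-t^q)L=(z-t)^qL$. As $j_{e+q}((z-t)^qF)=j_eF$, we get $\beta_{e+q}=\beta_e$. ∎

**2.** In this section we assume that $p=0$ or $p>2g-2$. The bound $\sum c_i\le 2\delta$ shows that $V$ is a space of sections of a line bundle of degree at most $2g-2$ on $C$. So its orders at a point differ by at most $2g-2$, and equality holds in (2) for a basis with distinct orders. In particular $X$ is classical. The same holds for its partial normalizations.

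Let $Y_i$ be the partial normalization obtained by replacing $\mathcal O$ with $\mathcal O+k[[t_i]]$. This ring is the product of $k[[t_i]]$ and the ring of the union of the other branches. Thus $Y_i$ has arithmetic genus $g-d_i$, and $Q_i$ is a smooth point of $Y_i$. The space $H^0(Y_i,\omega_{Y_i})$ consists of the elements of $V$ that are regular at $Q_i$.

**(2.1) Theorem.** *For every point $P$ of $X$,*
$$W_X(P)=\delta g(g+1)-\sum_{i=1}^r(gd_i+\rho_i)+\sum_{i=1}^rW_{Y_i}(Q_i).$$

**Proof.** By (1) and Lemma (1.3), the negative orders of $V$ at $Q_i$ are the numbers $-1-l_j$. The other orders are those of $H^0(Y_i,\omega_{Y_i})$, and their sum is $\binom{g-d_i}2+W_{Y_i}(Q_i)$. By (2) and (3),
$$\operatorname{ord}\operatorname{Wr}_i(V)=-gd_i-\rho_i+W_{Y_i}(Q_i).$$
Finally, $2(N+g)=g(g+1)$. ∎

Let $S_i$ be the semigroup of values of the $i$-th branch, and let $\delta_i$ be its number of gaps. As in [6], let $wt(S_i)$ be the sum of the gaps minus $\delta_i(\delta_i+1)/2$. Put $I=\delta-\sum\delta_i$. For a plane singularity, $I$ is the sum of the intersection numbers of all pairs of branches.

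**(2.2) Corollary.** *If $P$ is Gorenstein, then*
$$W_X(P)=\delta(g-1)(g+1)-I(g-1)-\sum_{i=1}^rwt(S_i)+\sum_{i=1}^rW_{Y_i}(Q_i).$$

**Proof.** The set $A$ of orders of $H_i$ is now $S_i-c_i$. Counting its negative elements gives $d_i=c_i-\delta_i$, so $\sum d_i=2\delta-\sum\delta_i$. By Lemma (1.3), $\rho_i$ is the number of pairs of integers $u<v$ with $u\in A$ and $v\notin A$. This number is unchanged when $A$ is translated, so $\rho_i=wt(S_i)+\delta_i$. Substitute in Theorem (2.1). ∎

The cases $r=1$ and $r=2$ are Theorems (3.4) and (4.17) of [6]. The linear system called $V_i$ there is $H^0(Y_i,\omega_{Y_i})$.

**(2.3) Theorem.** *Suppose $g\ge2$, and let $P$ be a Gorenstein singularity with $r$ branches. Then*
$$W_X(P)\le(g-1)(g^2-g+2\delta-r)\le(g-1)(g^2+g-r).$$
*For each $r$ with $1\le r\le g$, the last value is attained.*

**Proof.** Let $\mathfrak m$ be the maximal ideal of $\mathcal O$. The ring $(\mathfrak m:\mathfrak m)=(\mathcal O:\mathfrak m)$ contains $\mathcal O$ with codimension one, and its annihilator is $\mathfrak m\omega$. It defines a partial normalization $X'$ of genus $g-1$. Let $V'=H^0(X',\omega_{X'})$.

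At each $Q_i$, the orders of $V$ are those of $V'$ together with $-c_i$. Hence
$$\sum_i\operatorname{ord}\operatorname{Wr}_i(V)=\sum_i\operatorname{ord}\operatorname{Wr}_i(V')-2\delta-r(g-1).$$
The weights on $X'$ are nonnegative and add up to $g(g-1)(g-2)$. Considering only the points over $P$, we get
$$(\delta-1)g(g-1)+\sum_i\operatorname{ord}\operatorname{Wr}_i(V')\le g(g-1)(g-2).$$
These two relations give the first inequality. The second follows from $\delta\le g$.

Now take a divisor $D=\sum_{i=1}^r m_iQ_i$ of degree $g$ on $\mathbf P^1$, with all $m_i>0$, and a differential $\tau$ with polar divisor $2D$. Let $J\subset\tilde{\mathcal O}$ be the ideal of $D$, and put
$$\mathcal O=k+\{f\in J:\langle f,\tau\rangle=0\}.$$
This is a ring, because it contains $J^2$, and it has $\delta=g$. Since $\tau\in\omega$, we have $\sum c_i\ge2g$, so $\mathcal O$ is Gorenstein.

On the resulting curve, $V=H^0(\Omega^1_{\mathbf P^1}(D))\oplus k\tau$. Its orders at $Q_i$ are $-2m_i$ and $-m_i,\dots,-m_i+g-2$. So $\operatorname{ord}\operatorname{Wr}_i(V)=-(g+1)m_i-(g-1)$, and $W_X(P)=(g-1)(g^2+g-r)$. ∎

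Thus the largest weight of a Gorenstein singularity in genus $g$ is $g^3-2g+1$. This sharpens an unpublished result of Widland, reported in [6, Example (2.1)], that such a point cannot carry the whole weight $g^3-g$.

**3.** From now on $p$ is arbitrary.

A *type* consists of an integer $\gamma\ge0$ and a nonempty finite list of local $k$-subalgebras $\mathcal O_P\subset\tilde{\mathcal O}_P=\prod k[[t_i]]$, each containing a power of the radical of $\tilde{\mathcal O}_P$. We allow $\mathcal O_P=k[[t]]$. Let $\ell$ be the total number of branches. A *marked curve* is a smooth curve $C$ of genus $\gamma$ with $\ell$ distinct points and a formal parameter at each of them. Imposing the rings $\mathcal O_P$ on a marked curve produces an integral curve $X$ of the given type. Every curve with this geometric genus and these analytic singularities arises in this way.

The moduli stack of smooth $\ell$-pointed curves of genus $\gamma$ is smooth and irreducible [4]. Choose a smooth irreducible variety $B_0$ with a smooth surjection onto this stack, for example a suitable Hilbert scheme. Let $B_m\to B_0$ be the bundle of choices of the parameters modulo $t_i^{m+1}$. It is again smooth and irreducible. Put $B=\varprojlim B_m$.

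Open sets and regular functions on $B$ will always be pulled back from some $B_m$. A property holds for the *general curve of the type* if it holds on a nonempty open subset of $B$. Every first order deformation of a marked curve $b\in B$ is induced by a tangent vector to $B$ at $b$.

The spaces $V_b=H^0(X_b,\omega_{X_b})$ form a vector bundle $\mathcal V$ on $B$, compatible with base change. Indeed, for $m$ large they are cut out of the spaces $H^0(C,\Omega^1_C(m\sum Q))$, with $Q$ running over the marked points, by residue conditions of constant rank. Expansion at $P$ embeds every $V_b$ in the *fixed* space $\omega=\omega_P$. The coefficients in the expansion of a local section $v$ of $\mathcal V$ are regular functions. Applying a tangent vector $\partial$ to these coefficients gives an element $\partial v\in\omega$.

Let $E\subset\omega$ be the subspace of elements all of whose components are exact.

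When $p>0$, let $\mathcal C$ be the Cartier operator,
$$\mathcal C\Bigl(\sum a_nt^n\frac{dt}t\Bigr)=\sum a_{pn}^{1/p}\,t^n\frac{dt}t .$$
It is independent of the parameter and preserves rational differentials. Let $E_a$ be the kernel of $\mathcal C^a$ on $\omega$, so that $E_1=E$.

**(3.1) Definition.** For $p>0$ and $a\ge0$, put
$$\mathcal O_P^{[a]}=\{f\in\tilde{\mathcal O}_P:f^{p^a}\in\mathcal O_P\},\qquad g_a=\gamma+\sum_P\dim\tilde{\mathcal O}_P/\mathcal O_P^{[a]}.$$
These rings form a type with the same parameter space $B$. Its curves $X^{[a]}$ have arithmetic genus $g_a$, and we write $V^{[a]}$ for their spaces of dualizing differentials. Note that $g_0=g$.

The identity $\langle f^p,\eta\rangle=\langle f,\mathcal C\eta\rangle^p$ and the equality $\mathcal C\Omega=\Omega$ show that $\mathcal C^a\omega_P$ is the annihilator of $\mathcal O_P^{[a]}$. Hence $\mathcal C^aV\subset V^{[a]}$.

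Call $b\in B$ *ordinary* if $p=0$, or if $\mathcal C$ is bijective on $H^0(C,\Omega^1_C)$. The ordinary points form a nonempty open set [12], [9]. By (1), if $p>0$ and $b$ is ordinary, then
$$\mathcal C V_b=V_b^{[1]}. \tag{4}$$

**(3.2) Lemma.** *Fix $b\in B$ and one of the points $P$ of the type. Put $t=t_1$.*

*1) Every continuous linear form on $\omega$ that vanishes on $V_b$ is $\langle f,\cdot\rangle$ for some rational function $f$ that is regular on $X_b\setminus\{P\}$.*

*2) There is a linear map $\xi\mapsto\partial_\xi$ from $k((t))$ to the tangent space of $B$ at $b$ with the following property. If $v$ is a local section of $\mathcal V$ with value $\eta$ at $b$, and $f$ is regular on $X_b\setminus\{P\}$, then*
$$\langle f,\partial_\xi v\rangle=-\operatorname{Res}_{Q_1}\ \xi\,\frac{\eta}{dt}\,df .$$
*If $b$ is ordinary, then also $\partial_\xi v\in V_b+E$.*

**Proof.** 1) Extend the form to $\prod_{P'\in X}\omega_{P'}$ by zero on the other factors. This product is an open subspace of the adelic differentials of $C$, and it meets the rational differentials in $V_b$. So the form extends continuously to all adelic differentials in such a way that it vanishes on the rational ones. By Serre duality on $C$, it is the residue pairing with a rational function $f$. For $P'\ne P$, the function $f$ annihilates $\omega_{P'}$, and so lies in $\mathcal O_{P'}$.

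2) The assertions are linear in $\xi$, so it suffices to construct $\partial_\xi$ for each $\xi$ in a basis. Over $k[u]/(u^2)$, reglue $C\setminus\{Q_1\}$ to the formal disc at $Q_1$ so that a function $h$ has expansion $h+u\xi\,dh/dt$. Keep the other points and parameters. This is a first order deformation of the marked curve; let $\partial_\xi$ induce it.

Away from $Q_1$, the section $v$ becomes $\eta+u\eta'$, where $\eta'$ is a rational differential lying in $\omega_{P'}$ for all $P'\ne P$. At $P$ we get
$$\partial_\xi v=\eta'+d(\xi\eta/dt),$$
the last term being placed in the first component. The residue theorem gives $\langle f,\eta'\rangle=0$. Integration by parts then gives the formula.

If $p=0$, then $\Omega\subset E$, so $V_b+E=\omega$ by (1). If $p>0$, then at $P$ we have $\mathcal C\eta'=\mathcal C\partial_\xi v\in\mathcal C\omega_P$. Also $\mathcal C\eta'\in\mathcal C\omega_{P'}$ for $P'\ne P$. Thus $\mathcal C\partial_\xi v\in V_b^{[1]}$, and (4) gives $\partial_\xi v\in V_b+E$. ∎

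Enlarge the type by one smooth point $x$, with parameter $t$, and let $B'\to B$ be the resulting parameter space. Write $V(-nx)$ for the space of elements of $V$ that vanish to order at least $n$ at $x$.

**(3.3) Lemma.** *Let $Z\subset B'$ be the inverse image of a smooth locally closed subvariety of some $B'_m$. Suppose $\dim V(-nx)$ is constant on $Z$. If the vector $\partial_\xi$, formed at the point $x$, is tangent to $Z$, then*
$$\operatorname{Res}_x\ \xi\,\frac\eta{dt}\,df=0\qquad\text{for all }\eta\in V(-nx),\ f\in H^0(X,\mathcal O_X(nx)).$$

**Proof.** The spaces $V(-nx)$ form a subbundle on $Z$. So $\eta$ extends to a local section $v$ of $\mathcal V$ whose expansion along $Z$ lies in $t^nk[[t]]\,dt$. Then $\partial_\xi v\in t^nk[[t]]\,dt$, whence $\langle f,\partial_\xi v\rangle=0$. Apply Lemma (3.2). ∎

**(3.4) Theorem.** *Suppose $p>0$. For the general curve $X$ of any type, a general point $x\in X$, and $n\ge0$,*
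$$h^0(X,\mathcal O_X(nx))=\max\Bigl\{1,\ \max_{a\ge0}\bigl(\lfloor n/p^a\rfloor+1-g_a\bigr)\Bigr\}.$$
*The order sequence of $X$ consists of the integers $e\ge0$ for which the right side has the same value at $n=e$ and at $n=e+1$. In particular, $X$ is classical if and only if $g<p^a(g_a+1)$ for all $a\ge1$.*

**Proof.** For $n\ge 2g-1$, the first equality follows from Riemann–Roch and the fact that $p^a$-th powers of sections of $\mathcal O_{X^{[a]}}(\lfloor n/p^a\rfloor x)$ are sections of $\mathcal O_X(nx)$. So only finitely many $n$ impose a condition of generality. The case $n=0$ is clear. By induction on $n$, for all types at once, it suffices to prove
$$h^0(X,nx)=\max\bigl\{n+1-g,\ h^0(X^{[1]},\lfloor n/p\rfloor x)\bigr\}.$$
Riemann–Roch and taking $p$-th powers show that the left side is at least the right side. If $V(-nx)=0$, then the left side is $n+1-g$.

Otherwise, apply Lemma (3.3) with $Z$ open. Since $\xi$ is arbitrary, every $f\in H^0(X,nx)$ has $df=0$. So $f$ is the $p$-th power of an element of $H^0(X^{[1]},\lfloor n/p\rfloor x)$, as required.

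The description of the orders follows from Riemann–Roch. Finally, $X$ is classical exactly when $h^0(X,gx)=1$. ∎

**(3.5) Theorem.** *Suppose $p=0$. On the general curve of any type, every smooth Weierstrass point has weight one.*

**Proof.** A smooth point belonging to the type is a general point of $X$, so we need only consider the other smooth points. Take $m$ so large that $X_b$ depends only on the image of $b$ in $B_m$. The pairs $(b,x)$ form a smooth variety of relative dimension one over $B_m$. It is enough to show that the locus where $W_X(x)\ge2$ has codimension at least two in this variety.

Suppose not. Then it contains a smooth locally closed subvariety of codimension at most one on which the orders $a_0<\dots<a_{g-1}$ at $x$ are constant. Let $Z$ be its inverse image in $B'$. At a point of $Z$, the $\xi$ for which $\partial_\xi$ is tangent to $Z$ form a subspace of codimension at most one. By Lemma (3.3), for each $n$ the quadratic differentials $\eta\,df$, with $\eta\in V(-nx)$ and $f\in H^0(X,nx)$, span a space of dimension at most one.

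Since the weight is at least two, either $a_{g-1}\ge g+1$ or $a_{g-2}\ge g-1$. In the first case take $n=g+1$; then $\dim V(-nx)\ge1$ and $h^0(nx)\ge3$. In the second case take $n=g-1$; then $\dim V(-nx)\ge2$ and $h^0(nx)\ge2$. In both cases the span has dimension at least two, a contradiction. ∎

**4.** Fix a type with $g\ge1$, and one of its points $P$. We will show that, as far as orders of determinants can detect, the only restrictions on the position of $V$ in $\omega$ are the inequalities $\dim\mathcal C^aV\le g_a$.

**(4.1) Definitions.** If $p>0$, a tuple $(\eta_1,\dots,\eta_g)\in\omega^g$ is *admissible* if
$$\mathcal C^a\eta_j=0\quad\text{whenever } a\ge1 \text{ and } j\le g-g_a .$$
If $p=0$, every tuple is admissible.

A *determinant function* is a map
$$\Delta(\eta_1,\dots,\eta_g)=\det(M\eta_1,\dots,M\eta_g),$$
where $M:\omega\to k((s))^g$ is $k$-linear and continuous for the adic topologies.

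By continuity, $\operatorname{ord}\Delta$ is bounded below, and each coefficient of $\Delta$ depends on only finitely many coefficients of the $\eta_j$. Every $V_b$ has an admissible basis, because $\mathcal C^aV_b\subset V_b^{[a]}$.

**(4.2) Lemma.** *Let $\Delta$ be a determinant function and $\mu$ an integer. Suppose that $\operatorname{ord}\Delta\ge\mu$ on $V_b^{\,g}$ for every ordinary $b$. Then $\operatorname{ord}\Delta\ge\mu$ on $(V_b+E)^g$ for every ordinary $b$.*

**Proof.** Suppose not. Let $\nu<\mu$ be the least order of $\Delta$ on all the spaces $(V_b+E)^g$ with $b$ ordinary, and let $\Phi$ be the coefficient of $s^\nu$ in $\Delta$. By multilinearity there are an ordinary $b$ and elements $v_1,\dots,v_h\in V_b$ and $e_{h+1},\dots,e_g\in E$ with
$$\Phi(v_1,\dots,v_h,e_{h+1},\dots,e_g)\ne0.$$
Choose all these data, including $b$, so that $h$ is as large as possible. By hypothesis, $h<g$.

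Let $\Lambda$ be the $k[[s]]$-lattice spanned by the images under $M$ of these $g$ elements. By Cramer's rule and the minimality of $\nu$, we have $M(V_b+E)\subset\Lambda$. On $(V_b+E)^g$, the form $\Phi$ is a nonzero constant times the determinant of the images in $\Lambda/s\Lambda$.

By the maximality of $h$, the image of $V_b$ in $\Lambda/s\Lambda$ is spanned by the images of $v_1,\dots,v_h$. Since $h<g$, there is a nonzero $v_{h+1}\in V_b$ whose image is zero.

Consider the continuous linear form
$$\lambda(\theta)=\Phi(v_1,\dots,v_h,\theta,e_{h+2},\dots,e_g)$$
on $\omega$. It vanishes on $V_b$, so $\lambda=\langle f,\cdot\rangle$ as in Lemma (3.2). It does not vanish on the exact differential $e_{h+1}$, so $df\ne0$.

Extend $v_1,\dots,v_{h+1}$ to local sections of $\mathcal V$. Both $v_{h+1}$ and $df$ have nonzero expansions at $Q_1$. Hence, by Lemma (3.2), there is a $\xi$ with $\lambda(\partial_\xi v_{h+1})\ne0$.

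On the other hand, the maximality of $h$ shows that the regular function
$$\Phi(v_1,\dots,v_{h+1},e_{h+2},\dots,e_g)$$
vanishes identically near $b$. Apply $\partial_\xi$ to it. In a term where some $v_j$ with $j\le h$ is differentiated, all entries lie in $V_b+E$, by Lemma (3.2), and the entry $v_{h+1}$ has image zero in $\Lambda/s\Lambda$. So these terms vanish. The remaining term gives $\lambda(\partial_\xi v_{h+1})=0$, a contradiction. ∎

**(4.3) Proposition.** *Let $\Delta$ be a determinant function. For general $b$, the order of $\Delta$ on a basis of $V_b$ equals the minimum of $\operatorname{ord}\Delta$ over all admissible tuples.*

**Proof.** The coefficients of $\Delta$ on a local basis of $\mathcal V$ are regular functions, so the order is least for general $b$. It is at least the stated minimum, since $V_b$ has an admissible basis. It therefore suffices to show that the hypothesis of Lemma (4.2) implies $\operatorname{ord}\Delta\ge\mu$ on every admissible tuple.

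If $p=0$, this is the conclusion of that lemma, because $V_b+E=\omega$. Suppose $p>0$. We prove the following statement by induction on $n\ge 1$, for all types and all $\Delta,\mu$ that satisfy the hypothesis of Lemma (4.2).

$(*_n)$ *If $b$ is ordinary, then $\operatorname{ord}\Delta\ge\mu$ on every admissible tuple with entries in $V_b+E_n$.*

Lemma (4.2) gives $(*_1)$. Assume $(*_n)$, and let $(\eta_1,\dots,\eta_g)$ be admissible with entries in $V_b+E_{n+1}$. Put $h=g-g_1$, so that $\eta_1,\dots,\eta_h\in E$. If $g_1=0$, Lemma (4.2) applies. Otherwise put
$$\theta_j=\mathcal C\eta_{h+j}\qquad(1\le j\le g_1).$$
This tuple is admissible for the type of $X^{[1]}$. Its entries lie in the sum of $V_b^{[1]}$ and the kernel of $\mathcal C^n$ on $\mathcal C\omega$.

We may assume that the $\theta_j$ are linearly independent. Indeed, $E_2/E_1$ has infinite dimension, so we can choose $e_1,\dots,e_{g_1}\in E_2$ independent modulo $E_1$. Replacing $\eta_{h+j}$ by $\eta_{h+j}+ce_j$ preserves our assumptions, and it gives independence for all but finitely many $c\in k$. The coefficients of $\Delta$ are polynomials in $c$, so the conclusion for these values implies the conclusion for $c=0$.

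Choose a continuous additive section $\sigma:\mathcal C\omega\to\omega$ of $\mathcal C$ such that
$$\sigma(c\theta)=c^p\sigma(\theta),\qquad \sigma(\theta_j)=\eta_{h+j}.$$
To obtain one, use the rule $ct^m\,dt/t\mapsto c^pt^{pm}\,dt/t$ on the differentials of sufficiently high order. Then extend to a finite-dimensional complement that contains the $\theta_j$.

There is a $k((s))$-linear map $\pi:k((s))^g\to k((s))^{g_1}$ such that
$$\det(M\eta_1,\dots,M\eta_h,y_1,\dots,y_{g_1})=\det(\pi y_1,\dots,\pi y_{g_1})$$
for all $y_j$. Let $\phi$ be the automorphism of $k((s))$ that takes the $p$-th root of each coefficient. It preserves orders. The map $\phi\circ\pi\circ M\circ\sigma$ is $k$-linear and continuous. So it defines a determinant function $\Delta'$ for the type of $X^{[1]}$, and
$$\operatorname{ord}\Delta'(\theta'_1,\dots,\theta'_{g_1})=\operatorname{ord}\Delta(\eta_1,\dots,\eta_h,\sigma\theta'_1,\dots,\sigma\theta'_{g_1}).$$

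For every ordinary $b'$, equation (4) gives $\sigma(V_{b'}^{[1]})\subset V_{b'}+E$. Thus the conclusion of Lemma (4.2) for $\Delta$ shows that $\Delta'$ satisfies the hypothesis of that lemma. Applying $(*_n)$ to $\Delta'$, we get
$$\operatorname{ord}\Delta(\eta_1,\dots,\eta_g)=\operatorname{ord}\Delta'(\theta_1,\dots,\theta_{g_1})\ge\mu.$$
This proves $(*_{n+1})$.

Finally, take any admissible tuple and any ordinary $b$. An entry on which admissibility imposes a condition already lies in some $E_n$. By (1), every other entry has the form $v+\theta$ with $v\in V_b$ and $\theta\in\Omega$. Every polynomial truncation of $\theta$ lies in some $E_n$. So the tuple is a limit of tuples covered by the statements $(*_n)$, and continuity finishes the proof. ∎

**(4.4) Theorem.** *Fix any type with $g\ge1$, in any characteristic. Let $\epsilon$ be the sequence given by Theorem (3.4) if $p>0$, and $(0,\dots,g-1)$ if $p=0$. Put $N=\sum\epsilon_a$. Then at each singular point $P$ of the general curve $X$ of this type,*
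$$W_X(P)=2\delta(N+g)+\sum_{i=1}^r\ \min_{(\eta_1,\dots,\eta_g)\ \mathrm{admissible}}\operatorname{ord}\operatorname{Wr}_i^\epsilon(\eta_1,\dots,\eta_g).$$
*On every curve of this type with order sequence $\epsilon$, the weight of $P$ is at least this number.*

**Proof.** The general curve has order sequence $\epsilon$, and each $\operatorname{Wr}_i^\epsilon$ is a determinant function. Apply Proposition (4.3) to each branch and use Definition (1.1). The last assertion holds because $V$ always has an admissible basis. ∎

The right side involves only $\gamma$ and the completed local rings. When $\gamma$ is not too small, the admissibility conditions can be dropped.

**(4.5) Corollary.** *Suppose that $p=0$ or $g<p(\gamma+1)$. Then the general curve of the type is classical, and on it*
$$W_X(P)=\delta g(g+1)+\sum_{i=1}^r\kappa_i(g).$$
*This is the least weight of $P$ on any curve of the type, classical or not. If $p>0$, it differs from $\delta g(g+1)-g\sum d_i$ by a periodic function of $g$ whose period is a power of $p$.*

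**Proof.** By Theorem (4.4) and Proposition (1.4), it suffices to show for $p>0$ that the general curve is classical and that some admissible tuple attains $\kappa_i(g)$. The first claim follows from Theorem (3.4), since $g_a\ge\gamma$.

Let $\Lambda$ be the $k[[t_i]]$-lattice spanned by the image of $\omega$ under $(j_0,\dots,j_{g-1})$. It contains $k[[t_i]]^g$. Let $\Omega'\subset\Omega$ consist of the elements that vanish to order at least $g$ at $Q_i$. The surjection $\omega\to\Lambda/t_i\Lambda$ kills $\Omega'$. Hence, for $a\ge1$, the image of $E_a$ has codimension at most
$$\dim\frac{\omega}{E_a+\Omega'}=\dim\frac{\mathcal C^a\omega}{\mathcal C^a\Omega'}=\dim\tilde{\mathcal O}/\mathcal O^{[a]}+\lfloor g/p^a\rfloor\le\dim\tilde{\mathcal O}/\mathcal O^{[a]}+\gamma\le g_a.$$
The $E_a$ are nested, so some basis of $\Lambda/t_i\Lambda$ lifts to an admissible tuple. The image of this tuple is a basis of $\Lambda$, so its Wronskian has order $\kappa_i(g)$. ∎

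The range of this corollary cannot be enlarged. Given $g\ge p(\gamma+1)$, take a single monomial branch whose gaps are the first $g-\gamma$ positive integers prime to $p$. Then $g_1=\gamma$, and the general curve is nonclassical by Theorem (3.4).

**(4.6) Corollary.** *Suppose $p=0$. On the general curve of any type, all the terms $W_{Y_i}(Q_i)$ in Theorem (2.1) vanish at the singular points. The number of distinct smooth Weierstrass points is exactly*
$$(\gamma-1)g(g+1)+\sum(gd_i+\rho_i),$$
*where the sum runs over all branches of all singular points.*

**Proof.** For the first assertion, compare Corollary (4.5) and Proposition (1.4) with Theorem (2.1). For the second, subtract the weights of the singular points from $g^3-g$ and use Theorem (3.5). ∎

In particular, the hypotheses in [6, Theorem (3.7) and Proposition (4.19)] that the singularities are not overweight always hold for the general curve.

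**(4.7) Example.** Let $p>0$, and let the only singularity be an ordinary cusp. Then $H=kt^{-2}+k[[t]]$, so $t^pH\subset H$. For $1\le n<p$, the smallest orders $-2,0,\dots,n-2$ are distinct modulo $p$, and $\kappa(n)=-n-1$. By Proposition (1.4) and Corollary (4.5), the weight on the general curve is $g^2-1$ if $p\nmid g$, and $g^2$ if $p\mid g$.

**(4.8) Example.** Let $p=3$, and let $g\ge12$ with $g\equiv3\pmod 9$. Take as the only singularity one of the rings
$$k+kt^3+kt^4+t^6k[[t]],\qquad k+k(t^3+t^5)+kt^4+t^6k[[t]],$$
which appear in Examples (2.1) and (2.9) of [6]. Both are Gorenstein with semigroup $\langle3,4\rangle$, and Corollary (4.5) applies.

For the first ring, $t^3H\subset H$, so $\kappa(g)=-3g$. The general weight is $3g^2$.

For the second ring, note that the Wronskian of three monomials vanishes unless their exponents are distinct modulo $3$. So the Wronskian of three elements of $\mathcal O$ has order at least $0+4+5-3=6$, and $1,t^4,t^3+t^5$ attain this. A generator of $\omega$ has order $-6$, so $\kappa(3)=-12$. Proposition (1.4) with $q=9$ gives $\kappa(g)=-3g-3$. The general weight is $3g^2-3$.

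Thus the semigroup does not determine the general weight, however large the genus.

**(4.9) Example.** Let $p=2$ and $\gamma=0$, and let the only singularity have ring $k+kt^5+kt^6+t^{10}k[[t]]$. Then $g=7$ and $(g_1,g_2,g_3,g_4)=(3,2,1,0)$. The general curve is classical by Theorem (3.4).

The space $\omega$ is topologically spanned by the differentials $t^{-l}\,dt/t$ with $l<0$ or $l\in\{1,2,3,4,7,8,9\}$. The subspace $E_a$ is topologically spanned by those with $2^a\nmid l$. So both the restricted and the unrestricted minimum can be computed on monomials. Seven such monomials have nonzero Wronskian exactly when their exponents are distinct modulo $8$, and the order is then $-28-\sum l$.

Without restrictions, the largest sum is $31$, given by $9,8,7,4,3,2,-2$. An admissible tuple has at most three even exponents $l$. The largest sum is then $30$, given by $9,7,3,-3,2,4,8$, and this tuple is admissible. By Theorem (4.4), the general weight is $392-58=334$, whereas $\delta g(g+1)+\kappa(g)=333$. So the Cartier conditions affect the weight even when the general curve is classical.

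## References

1. Ballico, E., Cossidente, A.: Nonclassical Gorenstein curves, Rocky Mountain J. Math. **31**, no. 2 (2001)
2. Ballico, E., Gatto, L.: Weierstrass points on singular curves, Rend. Sem. Mat. Univ. Politec. Torino **55**, 145–170 (1997)
3. Beilinson, A., Schechtman, V.: Determinant bundles and Virasoro algebras, Comm. Math. Phys. **118**, 651–701 (1988)
4. Deligne, P., Mumford, D.: The irreducibility of the space of curves of given genus, Publ. Math. IHÉS **36**, 75–109 (1969)
5. Freitas, E.S., Stöhr, K.-O.: Non-classical Gorenstein curves of arithmetic genus three and four, Math. Z. **218**, 479–502 (1995)
6. Garcia, A., Lax, R.F.: Weierstrass weight of Gorenstein singularities with one or two branches, Manuscripta Math. **81**, 361–378 (1993); arXiv:alg-geom/9208003
7. Gatto, L.: Weight sequences versus gap sequences at singular points of Gorenstein curves, Geom. Dedicata **54**, 267–300 (1995)
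8. Gatto, L., Ricolfi, A.T.: Jet bundles on Gorenstein curves and applications, J. Singul. **21**, 50–83 (2020)
9. Koblitz, N.: $p$-adic variation of the zeta-function over families of varieties defined over finite fields, Compositio Math. **31**, 119–218 (1975)
10. Lax, R.F.: Weierstrass points of the universal curve, Math. Ann. **216**, 35–42 (1975)
11. Lax, R.F.: Weierstrass points on rational nodal curves, Glasgow Math. J. **29**, 131–140 (1987)
12. Miller, L.: Curves with invertible Hasse–Witt matrix, Math. Ann. **197**, 123–127 (1972)
13. Rauch, H.E.: Weierstrass points, branch points, and moduli of Riemann surfaces, Comm. Pure Appl. Math. **12**, 543–560 (1959)
14. Serre, J.-P.: Groupes algébriques et corps de classes. Paris: Hermann 1959
15. Stöhr, K.-O.: On the poles of regular differentials of singular curves, Bol. Soc. Brasil. Mat. **24**, 105–136 (1993)
16. Stöhr, K.-O., Voloch, J.F.: Weierstrass points and curves over finite fields, Proc. London Math. Soc. (3) **52**, 1–19 (1986)
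17. Widland, C., Lax, R.F.: Weierstrass points on Gorenstein curves, Pacific J. Math. **142**, 197–208 (1990)
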